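\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Rn}{\mathcal R_{n+1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\begin{document}
\title[Stability for curves with few inflection points]
{A sharp stability theorem for holomorphic curves with few inflection points}
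\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eremenko and Zhang proved that a transcendental linearly non-degenerate
holomorphic curve in $\PP^n$ of finite lower order with $N_1(r)=o(T(r))$ has a
regularly varying characteristic, whose index $\rho$ lies in an explicit
discrete set. We assume only that $\limsup N_1/T$ is small, and bound the
increments of $\log(T(r)/r^\rho)$ by the logarithmic integral of $N_1/T$, with
the best possible constant. This contains their theorem. It also gives the
asymptotically exact lower bound for $\limsup N_1/T$ as the order approaches a
point of the discrete set. For curves of order $\mu<1$ we prove that
$\limsup N_1/T\ge\Gamma(1-\mu/2)^2/\Gamma(1-\mu)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our notation from Nevanlinna theory follows \cite{Hay64}. The lower order and
the order of $f$ are denoted by $\lambda(f)$ and $\rho(f)$.

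Meromorphic functions with few zeros and poles provide a model for this paper.
If the lower order is bounded and $N(r,0)+N(r,\infty)$ is at most a small
multiple of $T(r)$, then the order is close to an integer $\rho$; see Edrei and
Fuchs \cite{EF59} and Miles and Shea \cite{MS73}. As in Lindel\"of's theorem on
entire functions of integer order, the ratio $T(r)/r^\rho$ is then governed by
sums of $a^{-\rho}$ over the zeros and poles.

Critical points are harder to use, because no product formula recovers a
meromorphic function from them. Let $N_1(r)$ be their counting function.
F.~Nevanlinna \cite{Nev30} found that $2\rho(f)$ is an integer if the order is
finite and $N_1\equiv0$. Drasin \cite{Dra87} reached this conclusion for
functions with deficiency sum two, and Eremenko \cite{Ere93} for functions of
finite lower order with $N_1=o(T)$. Functions of small order were treated by
Shea \cite{She85}.

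The same questions arise in higher dimension. Fix $n\ge1$. By a \emph{curve} we
mean a transcendental linearly non-degenerate holomorphic map
$f\colon\C\to\PP^n$. It has a reduced representation $\bm f$, a vector of $n+1$
linearly independent entire functions without common zeros. Writing $\M_r$ for
the mean over $|z|=r$, we put
\[
 T(r)=T(r,f)=\M_r\log\|\bm f\|-\log\|\bm f(0)\|.
\]
Transcendence means that $T(r)/\log r\to\infty$. The zeros of the Wronskian
$W(\bm f)$ are the inflection points of $f$; they are always listed with
multiplicity. Let $n_1(r)$ and $N_1(r)$ be their unintegrated and integrated
counting functions, and put
\[
 \kappa(f)=\limsup_{r\to\infty}\frac{N_1(r)}{T(r)},\qquad
 \Rn=\Bigl\{1+\frac jk:\ j,k\in\Z,\ j\ge0,\ 2\le k\le n+1\Bigr\}.
\]
Eremenko and Zhang \cite[Theorem~1.2]{EZ26} recently proved a conjecture from
\cite{Ere98} in the following form.

\begin{thmA}
If $f$ is a curve with $\lambda(f)<\infty$ and $\kappa(f)=0$, then
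$T(r)=r^\rho\ell(r)$, where $\rho\in\Rn$ and $\ell$ is slowly varying.
\end{thmA}

Theorem~A says nothing when $\kappa(f)$ is positive, however small, and it does
not relate the variation of $\ell$ to the size of $N_1$. Our main result
addresses both points. For $\rho\in\Rn$, let $q=q(\rho)$ be the least integer
$q\ge2$ with $q\rho\in\Z$, and put
\[
 \chi(\rho)=\frac\rho\pi\sin\frac\pi q .
\]

\begin{thm}\label{thm:main}
For all $\Lambda,\delta>0$ there is
$\varepsilon=\varepsilon(n,\Lambda,\delta)>0$ with the following property. If
$f$ is a curve with $\lambda(f)\le\Lambda$ and $\kappa(f)\le\varepsilon$, then
there are $\rho\in\Rn$ and $r_0$ such that $\ell(r)=T(r)/r^\rho$ satisfies
\begin{equation}\label{eq:main}
 \left|\log\frac{\ell(R)}{\ell(r)}\right|
 \le\delta+(1+\delta)\chi(\rho)\int_r^R\frac{N_1(t)}{T(t)}\frac{\dd t}t,
 \qquad r_0\le r\le R.
\end{equation}
For no $n$ and no $\rho\in\Rn$ can $\chi(\rho)$ be replaced by a smaller
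number.
\end{thm}

When $\kappa(f)=0$, every $\delta$ is allowed. This gives Theorem~A, which is
not used in our proof, together with a criterion for exact power growth.

\begin{cor}\label{cor:regular}
Under the hypotheses of Theorem~A, its conclusion holds, and \eqref{eq:main}
is valid for every $\delta>0$ with $\rho=\rho(f)$ and $r_0=r_0(f,\delta)$. If
in addition $\int^\infty N_1(t)(tT(t))^{-1}\dd t<\infty$, then
$T(r)\sim cr^\rho$ with $0<c<\infty$.
\end{cor}

Next we ask how many inflection points are forced by an order outside $\Rn$.
Let $K_n(\mu)$ be the infimum of $\kappa(f)$ over all curves with
$\lambda(f)\le\mu\le\rho(f)$.

\begin{cor}\label{cor:slope}
For every $\Lambda>0$ there is $c=c(n,\Lambda)>0$ such that
$K_n(\mu)\ge c\dist(\mu,\Rn)$ for $0\le\mu\le\Lambda$. For every $\rho\in\Rn$,
\begin{equation}\label{eq:slope}
 \lim_{\mu\to\rho}\frac{K_n(\mu)}{|\mu-\rho|}
 =\frac{\pi}{\rho\sin(\pi/q(\rho))}.
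\end{equation}
\end{cor}

To our knowledge, \eqref{eq:main} and \eqref{eq:slope} are new even for $n=1$.
In that case the Second Main Theorem turns \eqref{eq:slope} into the bound
\[
 \sum_a\delta(a,f)\le2-(\pi+o(1))\frac{|\mu-\rho|}\rho,
 \qquad \mu\to\rho\in\{1,\tfrac32,2,\ldots\},
\]
for all meromorphic functions of order $\mu$. This agrees to first order with
the extremal value conjectured by Drasin and Weitsman \cite{DW75}; see
\cite{EL08} for an account of that problem. We do not determine $K_n(\mu)$ for
a fixed $\mu$, and our proof gives no explicit value of $\varepsilon$. Below
order one, however, we have an explicit estimate.

\begin{thm}\label{thm:small}
If $f$ is a curve of order $\mu<1$, then
$\kappa(f)\ge\Gamma(1-\mu/2)^2/\Gamma(1-\mu)$.
\end{thm}

For $\mu=0$ this is the sharp inequality \cite[Corollary~1.3]{EZ26}. As
$\mu\to1$ the bound is asymptotic to $\pi(1-\mu)$, which is best possible by
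Proposition~\ref{prop:sharp}.

The framework of the proof is that of \cite{EZ26}, which builds on the
potential-theoretic method of \cite{Ere93}. From \cite{EZ26} we take the use of
universal Pl\"ucker coordinates to control the differential equation of the
curve, the passage to limits in measure, and the combination of adapted bases
with a convexity theorem of Bergkvist and Rullg{\aa}rd \cite{BR02}. In those
limits the inflection points disappear. To obtain \eqref{eq:main} we have to
compute their first-order effect, and this takes three further steps.
\begin{enumerate}
\item We approximate the curve locally by quasi-exponentials, keeping its
inflection points fixed. A theorem of Karp, Mukhin and Tarasov \cite{KMT24}
then shows that each inflection point acts on the characteristic roots of the
equation with nonnegative weights of sum one.
\item Circular means of the coefficients define, at each scale, a configuration
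of $n+1$ roots. These replace Lindel\"of's sums. The perimeter of their convex
hull is close to $2\pi\ell(r)$, and the residue theorem describes their motion.
\item The configuration has a rotational symmetry. This limits the exterior
angles of the hull and produces the factor $\sin(\pi/q)$. A separate argument
is needed where roots collide.
\end{enumerate}

\medskip\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:algebra} contain the analytic and
algebraic tools, and Section~\ref{sec:local} the first-order expansion. Limits
of rescaled curves are described in Section~\ref{sec:limits}.
Theorem~\ref{thm:small} is proved in Section~\ref{sec:small} and is used in
Section~\ref{sec:power} to select $\rho$. Inequality \eqref{eq:main} is proved
in Section~\ref{sec:motion}, and the extremal examples are constructed in
Section~\ref{sec:sharp}.

\section{Analytic preliminaries}\label{sec:prelim}

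Throughout, $d=n+1$, $D(a,R)$ is an open disk, and $D_R=D(0,R)$. The
elementary symmetric polynomials on $\C^d$ are $e_1,\ldots,e_d$, and
$\partial_je_k$ is the derivative of $e_k$ in the $j$th variable. Convergence
in measure is understood locally, with respect to area.

\subsection{The differential equation}

Let $\bm h=(h_1,\ldots,h_d)$ be holomorphic, with $W=W(\bm h)\not\equiv0$. Its
components solve a unique equation $\sum_{k=0}^db_kh^{(d-k)}=0$ with $b_0=1$.
By Cramer's rule, $b_kW$ is, up to sign, a determinant formed from derivatives
of $\bm h$ of orders at most $d$. By Leibniz's rule, the equation of
$W^{-1/d}\bm h$ has the coefficients
\begin{equation}\label{eq:Q}
 Q_k=\sum_{i=0}^k\binom{d-k+i}{i}b_{k-i}Y_i,\qquad
 Y_i=\frac{(W^{1/d})^{(i)}}{W^{1/d}}.
\end{equation}
We call them the \emph{canonical coefficients}. They are meromorphic, their
poles are zeros of $W$, and $Q_1=0$. Since $W(\phi\bm h)=\phi^dW(\bm h)$, they
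do not change when $\bm h$ is multiplied by a zero-free function or by a
constant invertible matrix. An affine substitution $z=cu+c'$ multiplies $b_k$
and $Q_k$ by $c^k$.

\subsection{Subharmonic limits}

We use the following facts freely; see \cite[Section~3.2]{Hor94}. A sequence of
subharmonic functions $v_\nu$ on a domain, locally bounded above, has a
subsequence that tends to $-\infty$ locally uniformly or converges in
$L^1_\loc$ to a subharmonic function $v$. In the second case the gradients
converge in $L^1_\loc$, the Riesz measures converge weakly, circular means
converge, and $\limsup\max_Kv_\nu\le\max_Kv$ for compact $K$.

\begin{lem}[{\cite[Lemma~2.4]{EZ26}}]\label{lem:logder}
Let $h_\nu$ be holomorphic, $s_\nu\to\infty$, and
$s_\nu^{-1}\log|h_\nu|\to v$ in $L^1_\loc$. Then
$h_\nu^{(k)}/(s_\nu^kh_\nu)\to(2\partial v)^k$ in measure for each $k\ge1$.
\end{lem}
\begin{proof}
We omit $\nu$. The case $k=1$ is the convergence of gradients. Locally, $h'/h$
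is a sum of $O(s)$ fractions $1/(z-c)$ and a holomorphic function of size
$O(s)$. Thus $|(h'/h)^{(j)}|\le CF^{(j+1)/2}$ for $j\ge1$, where
$F=s+\sum|z-c|^{-2}$. The area integral of $F^{2/3}$ is $O(s)$, so
$F/s^2\to0$ in measure. Hence $(h'/h)^{(j)}/s^{j+1}\to0$ in measure for
$j\ge1$. It remains to express $h^{(k)}/h$ through $h'/h$ and its derivatives.
\end{proof}

By \cite[Corollary~1]{BR02}, a subharmonic function on a convex domain whose
gradient belongs almost everywhere to a finite set is convex. We need the
following consequence.

\begin{lem}\label{lem:affine}
Let $G$ be a convex domain and $A\subset\C$ a finite set. Let
$v_1,\ldots,v_d$ be subharmonic in $G$ and continuous in $\overline G$, with
$2\partial v_j\in A$ almost everywhere and $\sum v_j\ge0$. Suppose that
$\sum v_j$ vanishes at $w_1,w_2\in\overline G$, that $w_0=(w_1+w_2)/2\in G$,
and that the numbers $\re(\eta(w_2-w_1))$, $\eta\in A$, are distinct. Then
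\[
 v_j(w)=\re(\eta_jw)+c_j,\qquad \eta_j\in A,\quad\sum\eta_j=0,\quad\sum c_j=0,
\]
on $[w_1,w_2]$ and in a disk about $w_0$ that depends only on $G,A,w_1,w_2$.
\end{lem}
\begin{proof}
Each $v_j$ is convex, and so it is a maximum of affine functions
$l_\eta=\re(\eta w)+\mathrm{const}$, at most one for each $\eta\in A$. The
convex function $\sum v_j$ vanishes on $[w_1,w_2]$, so every $v_j$ is affine
there. If $v_j(w_0)=l_\eta(w_0)$, then $v_j=l_\eta$ on the segment. For any
other $l_{\eta'}$ we have $l_{\eta'}\le l_\eta$ at both ends, and hence
$(l_\eta-l_{\eta'})(w_0)\ge\frac12|\re((\eta-\eta')(w_2-w_1))|>0$. This gives
the disk. In it $\sum v_j$ is affine, nonnegative, and zero at the center, so
it vanishes identically.
\end{proof}

\section{Estimates for spaces of quasi-exponentials}\label{sec:algebra}

Let $V$ have a basis $e^{\lambda_jz}p_j(z)$, $1\le j\le d$, with polynomials
$p_j$, and let $a_1,\ldots,a_M$ be the zeros of its Wronskian. Repetitions are
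allowed among the $\lambda_j$ and among the $a_l$. For a partition
$\tau=(\tau_1\ge\cdots\ge\tau_d\ge0)$, let $\Delta_\tau(z)$ be the determinant
whose rows are the derivatives of the basis of orders
$\tau_d,\tau_{d-1}+1,\ldots,\tau_1+n$.

For a $d\times d$ matrix $X$, let $\mathsf s_\tau(X)$ be the Schur polynomial
of its eigenvalues. It is a homogeneous polynomial of degree $|\tau|$ in the
entries of $X$. Let $\mathsf E_{ij}^{(l)}$ be the matrix unit acting in the
$l$th factor of $(\C^d)^{\otimes M}$, and put
\[
 \mathsf d_l=\sum_{i,j}\mathsf E_{ij}^{(l)}\frac{\partial}{\partial X_{ji}},
 \qquad \mathsf d_I=\prod_{l\in I}\mathsf d_l .
\]
Karp, Mukhin and Tarasov \cite{KMT24}, building on \cite[Theorem~7.1]{MTV08}
and \cite{ALTZ14}, proved that the operators
$\prod_l(z-a_l+\mathsf d_l)\,\mathsf s_\tau(X)$, evaluated at
$X=\diag\lambda$, have a common eigenvector whose eigenvalues are the
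$\Delta_\tau(z)$, up to a factor independent of $\tau$. The case $\lambda=0$
is due to Karp and Purbhoo \cite{KP26}. We use their theorem in the following
form.

\begin{lem}[\cite{KMT24}]\label{lem:KMT}
There is a unit vector $\bm v\in(\C^d)^{\otimes M}$ such that, for all $\tau$,
\[
 \frac{\Delta_\tau(z)}{\Delta_\varnothing(z)}
 =\sum_{I\subset\{1,\ldots,M\}}
 \frac{\langle(\mathsf d_I\mathsf s_\tau)(\diag\lambda)\bm v,\bm v\rangle}
      {\prod_{l\in I}(z-a_l)} .
\]
\end{lem}

Partitions with one column give the coefficients of the differential equation.

\begin{cor}\label{cor:columns}
If $|\lambda_j|\le s$ for all $j$, the coefficients $b_k$ of $V$ satisfy
\begin{equation}\label{eq:columns}
 (-1)^kb_k=\sum_{|I|\le k}\frac{\gamma_{k,I}}{\prod_{l\in I}(z-a_l)},
 \qquad|\gamma_{k,I}|\le C_ns^{k-|I|}.
\end{equation}
Here $\gamma_{k,\varnothing}=e_k(\lambda)$ and
$\gamma_{k,\{l\}}=\sum_j\omega_{lj}\partial_je_k(\lambda)$, where the
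$\omega_{lj}$ are nonnegative, do not depend on $k$, and satisfy
$\sum_j\omega_{lj}=1$.
\end{cor}
\begin{proof}
We have $(-1)^kb_k=\Delta_{(1^k)}/\Delta_\varnothing$, and
$\mathsf s_{(1^k)}(X)$ is the sum of the principal minors of order $k$. The
operator $\mathsf d_I\mathsf s_{(1^k)}$ acts in $|I|$ factors only, and its
entries are homogeneous of degree $k-|I|$. This gives the bound. At a diagonal
matrix the first derivatives in the off-diagonal entries vanish, so we may take
$\omega_{lj}=\langle\mathsf E_{jj}^{(l)}\bm v,\bm v\rangle$.
\end{proof}

Partitions with one row give the Cauchy kernel. If the Wronskian does not
vanish at $b$, this is the element $\mathcal K(\cdot,b)$ of the solution space
with $\mathcal K(z,b)=(z-b)^n/n!+O((z-b)^{n+1})$. For this element the next
estimate sharpens \cite[Proposition~3.6]{EZ26}.

\begin{cor}\label{cor:rows}
If $V$ consists of polynomials, then
\begin{equation}\label{eq:kernel}
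 |\mathcal K(z,b)|\le\frac{|z-b|^n}{n!}
 \prod_l\max\left\{1,\left|\frac{z-a_l}{b-a_l}\right|\right\}.
\end{equation}
\end{cor}
\begin{proof}
Let $\mathrm du$ be the invariant probability measure on the unit sphere of
$\C^d$, and $\Pi_u$ the orthogonal projection onto $\C u$. By Schur's lemma,
$\binom{n+k}k\int\Pi_u^{\otimes k}\dd u$ is the projection onto the symmetric
tensors. Hence $\mathsf s_{(k)}(X)=\binom{n+k}k\int\langle Xu,u\rangle^k\dd u$.
It follows that $(\mathsf d_I\mathsf s_{(k)})(0)$ equals
$\frac{(n+k)!}{n!}\int\prod_{l\in I}\Pi_u^{(l)}\dd u$ if $|I|=k$, and is zero
otherwise. The derivative of $\mathcal K(\cdot,b)$ of order $n+k$ at $b$ is
$\Delta_{(k)}(b)/\Delta_\varnothing(b)$. Summing the Taylor series, we obtain
\[
 \mathcal K(z,b)=\frac{(z-b)^n}{n!}\int\Bigl\langle
 \prod_l\Bigl(1+\frac{z-b}{b-a_l}\Pi_u^{(l)}\Bigr)\bm v,\bm v\Bigr\rangle\dd u.
\]
The $l$th factor is a normal operator with eigenvalues $1$ and
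$(z-a_l)/(b-a_l)$.
\end{proof}

\section{A local expansion of the coefficients}\label{sec:local}

We now extend Corollary~\ref{cor:columns} to holomorphic vectors. Taylor
approximation, used for this purpose in \cite[Section~4]{EZ26}, moves the
zeros of the Wronskian. We use interpolation instead, and obtain an estimate
without an exceptional set.

\begin{prop}\label{prop:local}
Let $s\ge3$ and $\log s\le\sigma\le s$. Let $\lambda\in\C^d$ satisfy
$\sum\lambda_j=0$ and $|\lambda_j|\le s$. Suppose that
$h_j=e^{\lambda_jz}g_j$ are holomorphic in $D_5$, with Wronskian $W$, and that
\[
 |g_j|\le e^\sigma\ \text{ in }D_5,\qquad\max_{|z|\le1}|W|\ge e^{-\sigma}.
\]
Let $a_1,\ldots,a_m$ be the zeros of $W$ in $D_2$, and put
\[
 \Sigma(z)=\sum_{l=1}^m|z-a_l|^{-1},\qquad
 \mathcal E_k=\Sigma\,(\sigma+\Sigma)(s+\Sigma)^{k-2}.
\]
There are $\omega_{lj}\ge0$ with $\sum_j\omega_{lj}=1$ such that, in $D_1$ and
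for $1\le k\le d$,
\begin{align}
 (-1)^kb_k&=B_k+\sum_{l,j}\frac{\omega_{lj}\,\partial_je_k(\lambda)}{z-a_l}
 +O(\mathcal E_k),\label{eq:local-b}\\
 (-1)^kQ_k&=\widehat B_k+\sum_{l,j}
 \frac{(\omega_{lj}-1/d)\,\partial_je_k(\lambda)}{z-a_l}
 +O(\mathcal E_k).\label{eq:local-Q}
\end{align}
Here $B_k$ and $\widehat B_k$ are holomorphic, and both are
$e_k(\lambda)+O(\sigma s^{k-1})$. All constants depend only on $n$.
\end{prop}
\begin{proof}
\step{Step 1. The Wronskian.}
Since $\sum\lambda_j=0$, the functions $W$ and $\pm b_kW$ are determinants
with entries $(\mathrm d/\mathrm dz+\lambda_j)^ig_j$, $i\le d$. They are
bounded by $e^{C\sigma}$ in $D_4$, so the Poisson--Jensen formula gives
$m=O(\sigma)$. Put $P=\prod_{l\le m}(z-a_l)$. By the maximum principle,
$|W/P|\le e^{C\sigma}$ in $D_3$. This quotient has no zeros in $D_2$, and its
modulus is at least $3^{-m}e^{-\sigma}$ at some point of $\overline D_1$.
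Harnack's inequality gives
\begin{equation}\label{eq:harnack}
 \bigl|\log|W/P|\bigr|\le C\sigma\quad\text{in }D_{3/2}.
\end{equation}

\step{Step 2. Interpolation.}
Let $\Omega=z^NP^{d+2}$, where $N=\lceil A\sigma\rceil$ and $A$ is a large
constant. Let $p_j$ be the polynomial of degree less than $\deg\Omega$ for
which $(g_j-p_j)/\Omega$ is holomorphic. Hermite's formula
\[
 g_j(z)-p_j(z)=\frac1{2\pi i}\int_{|\zeta|=4}
 \frac{\Omega(z)}{\Omega(\zeta)}\,\frac{g_j(\zeta)}{\zeta-z}\dd\zeta
\]
gives $|g_j-p_j|\le e^{C\sigma}(3/4)^N$ in $D_3$, with $C$ independent of $A$.
Mark by a tilde the objects associated with the functions
$e^{\lambda_jz}p_j$. The derivatives of $g_j-p_j$ up to order $d$ are
divisible by $P^2$. So the differences between corresponding determinants in
Step~1 are divisible by $P^2$. By the maximum principle, the quotients are
bounded by $e^{C\sigma}(3/4)^N$ in $D_{5/2}$.

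In view of \eqref{eq:harnack}, we can fix $A=A(n)$ so that, in $D_{3/2}$,
$|\widetilde W/W-1|\le1/2$ and the function
\[
 \tilde b_k-b_k=\frac{(\tilde b_k\widetilde W-b_kW)W-b_kW(\widetilde W-W)}
 {W\widetilde W}
\]
is holomorphic and bounded by $1$. The zeros of the polynomial $\widetilde W$
are then $a_1,\ldots,a_m$ and $O(\sigma)$ points outside $D_{3/2}$.

Apply \eqref{eq:columns} to $\tilde b_k$. The terms containing no index
$l\le m$, together with $(-1)^k(b_k-\tilde b_k)$, form $B_k$. The terms with
$I=\{l\}$, $l\le m$, form the sum in \eqref{eq:local-b}. Every other term
contains an index $l\le m$ and at least one more index. Since the sum of
$|z-a|^{-1}$ over all zeros of $\widetilde W$ is $\Sigma+O(\sigma)$ in $D_1$,
these terms contribute $O(\mathcal E_k)$.

\step{Step 3. The canonical coefficients.}
By \eqref{eq:harnack}, $Y_1=d^{-1}\sum_l(z-a_l)^{-1}+y_1$, where $y_1$ is
holomorphic and its derivatives of orders $0,\ldots,d$ are $O(\sigma)$ in
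$D_1$. The identity $Y_{i+1}=Y_i'+Y_1Y_i$ expresses $Y_i$ as a differential
polynomial of weight $i$ in $Y_1$. Hence
$Y_i=y_i+O(\Sigma(\sigma+\Sigma)^{i-1})$, with holomorphic $y_i=O(\sigma^i)$.
Insert this and \eqref{eq:local-b} in \eqref{eq:Q}. Up to holomorphic terms of
size $O(\sigma s^{k-1})$ and errors $O(\mathcal E_k)$, the summands with
$i\ge2$ contribute nothing to $(-1)^kQ_k$, and the summand with $i=1$
contributes
\[
 -\frac{d-k+1}d\,e_{k-1}(\lambda)\sum_l\frac1{z-a_l}.
\]
Since $\sum_j\partial_je_k=(d-k+1)e_{k-1}$, this proves \eqref{eq:local-Q}.
\end{proof}

\section{Limits of rescaled curves}\label{sec:limits}

The number $\varepsilon$ in Theorem~\ref{thm:main} must not depend on $f$, so
we work with sequences of different curves. By Jensen's formula, the quantity
\[
 c(f)=\M_r\log|W(\bm f)|-N_1(r)-d\log\|\bm f(0)\|
\]
does not depend on $r$. Fix $C_0\ge1$ and $0<\alpha\le\beta$, and put
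$M(t)=C_0\max\{t^\alpha,t^\beta\}$. Given curves $f_\nu$ and radii
$r_\nu\to\infty$, write $T_\nu(t)=T(tr_\nu,f_\nu)$ and $s=s_\nu=T_\nu(1)$. We
call the sequence \emph{admissible} if, for each $t>0$,
\begin{equation}\label{eq:admissible}
 \limsup_{\nu\to\infty}\frac{T_\nu(t)}s\le M(t),\qquad
 N_1(tr_\nu,f_\nu)+\log r_\nu+|c(f_\nu)|=o(s).
\end{equation}
If $\kappa(f_\nu)\to0$, the second condition follows from the first as soon as
each $r_\nu$ exceeds a bound depending only on $f_\nu$ and $\nu$. Since
$n_1(r)\le N_1(er)$ for $r\ge1$, the curves $f_\nu(r_\nu z)$ of an admissible
sequence have $o(s)$ inflection points in each fixed disk.

For $\rho\in\Rn$, let $X_\rho$ be the set of nonzero $\xi\in\C^d$ such that
$e_1(\xi)=0$, and $e_k(\xi)=0$ whenever $k\rho\notin\Z$. The last condition
says that multiplication by $e^{2\pi i\rho}$ permutes the coordinates of
$\xi$. Put
\[
 L(\xi)=\frac1{2\pi}\int_0^{2\pi}\max_j\re(\xi_je^{i\theta})\dd\theta.
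\]
Thus $2\pi L(\xi)$ is the perimeter of the convex hull of the $\xi_j$. On
$X_\rho$ it is comparable to $\|\xi\|$.

\begin{prop}\label{prop:limits}
For an admissible sequence, $[\alpha,\beta]$ meets $\Rn$. Suppose that the
intersection is a single point $\rho$, and let $R>1$. Then there are
$\xi\in X_\rho$ with $L(\xi)=1$ and a subsequence with the following
properties.
\begin{enumerate}
\item[(i)] $T_\nu(t)/s\to t^\rho$, locally uniformly for $0<t<R$.
\item[(ii)] Let $0<|z_0|<R$, let $w=z^\rho$ be any branch near $z_0$, and put
$w_0=w(z_0)$. For all sufficiently small $\vartheta>0$, every subsequence has a
further subsequence along which the curves $f_\nu(r_\nu z)$, after linear
transformations, have reduced representations $h_j=e^{s\xi_jw}g_j(w)$ in
$D(w_0,5\vartheta)$ with
\[
 \sup\log|g_j|\le o(s),\qquad
 \max_{|w-w_0|\le\vartheta}\log|W(\bm h)|\ge-o(s).
\]
Here the Wronskian is taken with respect to $w$.
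\end{enumerate}
\end{prop}

For a fixed curve, the first assertion and (i) are essentially in
\cite[Sections~5 and~7]{EZ26}, and we adapt those arguments. The normal form
(ii) is what allows us to apply Proposition~\ref{prop:local} with
$\sigma=o(s)$.

\begin{proof}
\step{Step 1. The limiting coefficients.}
Fix $R'>0$. In $D_{5R'}$ put $\bm F=e^{-H}\bm f_\nu(r_\nu z)$, where $\re H$
is the Poisson integral of $\log\|\bm f_\nu(r_\nu z)\|-T_\nu(5R')$. Then
$\re H(0)=\log\|\bm f_\nu(0)\|$. By subharmonicity and \eqref{eq:admissible},
for $0<t<5R'$,
\begin{equation}\label{eq:gauge}
 \log\|\bm F\|\le T_\nu(5R'),\qquad \M_t\log\|\bm F\|=T_\nu(t),\qquad
 \M_t\log|W(\bm F)|=o(s).
\end{equation}
Apply Proposition~\ref{prop:local} to $\bm F(R'z)$, with $\lambda=0$ and both
parameters equal to $2M(5R')s$. As there are $o(s)$ zeros, $\Sigma/s\to0$ in
$L^1$. Thus on $D_{R'}$ the function $Q_k/s^k$ is the sum of a holomorphic
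function bounded by $C(M(5R')/R')^k$ and a function tending to zero in
measure. The $Q_k$ do not depend on $R'$. A diagonal subsequence therefore
gives entire functions $A_k$ with $A_1=0$,
\[
 Q_k/s^k\to A_k\ \text{ in measure},\qquad
 \sup_{D_{R'}}|A_k|\le C\bigl(M(5R')/R'\bigr)^k\quad\text{for all }R'>0.
\]
By Cauchy's inequalities with $R'\to0$ and $R'\to\infty$, the monomial $z^j$
can occur in $A_k$ only if $\alpha\le1+j/k\le\beta$.

\step{Step 2. Limit functions.}
Take $R'=2R$. By \eqref{eq:gauge}, along a subsequence $s^{-1}\log|W(\bm F)|$
converges in $L^1_\loc$. The limit has no Riesz mass and has zero means, so it
is $\re\phi$ with $\phi$ holomorphic and $\phi(0)=0$. Replace $\bm F$ by
$e^{-s\phi/d}\bm F$. The means in \eqref{eq:gauge} are unchanged, and in
$D_{5R}$ we have $\log\|\bm F\|\le Cs$ and $s^{-1}\log|W(\bm F)|\to0$ in
$L^1$. Lemma~\ref{lem:logder}, applied to $W(\bm F)$, gives $Y_i/s^i\to0$ in
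measure for $i\ge1$. From \eqref{eq:Q} and Proposition~\ref{prop:local} we
obtain, in $D_R$,
\begin{equation}\label{eq:b-limit}
 b_k/s^k\to A_k\ \text{ in measure},\qquad|b_k|\le C(s+\Sigma)^k,
\end{equation}
where $\Sigma$ now refers to the zeros of $W(\bm F)$ in $D_{2R}$.

By a \emph{limit function} we mean a subharmonic $L^1_\loc(D_R)$ limit $v$ of
$s^{-1}\log|h|$ along a subsequence, where $h=h_\nu$ is a linear combination of
the components of $\bm F$. By Lemma~\ref{lem:logder} and \eqref{eq:b-limit},
$2\partial v$ is almost everywhere a root of $x^d+\sum_kA_k(z)x^{d-k}$. In
particular, $v$ is locally Lipschitz.

Along a subsequence, $s^{-1}\log\|\bm F\|$ converges to a maximum $U$ of
finitely many limit functions, and $\M_tU=\lim T_\nu(t)/s$. Hence $\M_1U=1$,
while $U(0)=0$ because $M(t)\to0$ as $t\to0$. So $U$ is not constant, and some
$A_k$ is nonzero. This proves the first assertion.

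From now on $[\alpha,\beta]\cap\Rn=\{\rho\}$. By Step~1,
$A_k=(-1)^ke_k(\xi)(\rho z^{\rho-1})^k$ for some $\xi\in X_\rho$. In any
coordinate $w=z^\rho$, every limit function satisfies
$2\partial_wv\in A:=\{\xi_1,\ldots,\xi_d\}$ almost everywhere.

\step{Step 3. Adapted bases.}
After a further extraction, $\Sigma(z)=o(s)$ and $\log|W(\bm F)(z)|=o(s)$ for
almost every $z\in D_R$. Call such points \emph{regular}. Put
$Jh=(s^{-i}h^{(i)})_{0\le i\le n}$. If $s^{-1}\log|h|\to v$, Cauchy's
inequalities on small disks give
\begin{equation}\label{eq:jet}
 \limsup s^{-1}\log\|Jh(z_1)\|\le v(z_1),\qquad z_1\in D_R,
\end{equation}
and this includes the case $v\equiv-\infty$.

If $v$ is a limit function and $z_1$ is regular, then in fact
$s^{-1}\log\|Jh(z_1)\|\to v(z_1)$. To prove this, put $\varphi=s+\Sigma$ and
$Z=(\varphi^{-i}h^{(i)})_{0\le i\le n}$. Since $|\nabla\varphi|\le\varphi^2$,
the differential equation and \eqref{eq:b-limit} give
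$\|\nabla Z\|\le C\varphi\|Z\|$. Integrate along the radii of $D(z_1,t)$ and
average over their directions. We find that the mean of $\log|h|$ over
$|z-z_1|=t$ is at most
\[
 \log\|Jh(z_1)\|+Cst+C\sum_a\log\Bigl(2+\frac t{|z_1-a|}\Bigr),
\]
where $a$ runs over the zeros in $D_{2R}$. The last sum is $o(s)$ by
regularity. Divide by $s$, let $\nu\to\infty$, and then let $t\to0$.

Consider bases $\bm h=\bm FB_\nu$ with $|\det B_\nu|=1$ and
$\|B_\nu\|\le e^{Cs}$. Call such a basis \emph{adapted} to a regular point
$z_1$ if the vectors $Jh_j(z_1)$ are orthogonal. Their lengths are at most
$e^{Cs}$, and the product of the lengths is
$s^{-nd/2}|W(\bm F)(z_1)|=e^{o(s)}$. So each length is at least $e^{-Cs}$. By
\eqref{eq:jet}, along a subsequence all the $h_j$ have limit functions $v_j$,
and
\begin{equation}\label{eq:balance}
 \sum_jv_j(z_1)=0,\qquad\sum_jv_j\ge0\quad\text{in }D_R.
\end{equation}
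The inequality follows from Hadamard's inequality at regular points and from
continuity.

\step{Step 4. The normal form.}
Let $G$ be a small disk about $w_0$ in the $w$-plane. Since almost all points
are regular, there are regular points $z_1,z_2$ whose images $w_1,w_2\in G$
have midpoint $w_0$ and satisfy the last hypothesis of Lemma~\ref{lem:affine}.
Let $J_i$ be the matrix with columns $JF_j(z_i)$. Then
$\|J_1^{\pm1}\|\le e^{Cs}$. Choose a unitary matrix $V$ such that
$J_2J_1^{-1}V$ has orthogonal columns. With $B_\nu=|\det J_1|^{1/d}J_1^{-1}V$
we obtain a basis adapted to both points.

Every subsequence has a further one on which \eqref{eq:balance} holds at $z_1$
and $z_2$. By Lemma~\ref{lem:affine}, $v_j=\re(\eta_jw)+c_j$ in a disk about
$w_0$ that does not depend on these subsequences. After multiplying $h_j$ by
$e^{-sc_j}$, we have the representation required in (ii), with $\eta$ in place
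of $\xi$.

Apply Proposition~\ref{prop:local} to it in the variable $(w-w_0)/\vartheta$,
with $\lambda=\vartheta s\eta$, with $Cs$ in place of $s$, and with
$\sigma=o(s)$. The $k$th coefficient of the equation in the variable $w$,
divided by $s^k$, tends in measure to $(-1)^ke_k(\eta)$. By the chain rule,
this coefficient is $(\mathrm dz/\mathrm dw)^kb_k$ plus a combination of
$b_0,\ldots,b_{k-1}$ with fixed holomorphic coefficients. So
\eqref{eq:b-limit} identifies the same limit as $(-1)^ke_k(\xi)$. Hence $\eta$
is a permutation of $\xi$, and (ii) follows.

\step{Step 5. The characteristic.}
Let $z_2\ne0$ be regular, and let $w_2=z_2^\rho$ be such that the numbers
$\re(\eta w_2)$, $\eta\in A$, are distinct. Choose a basis adapted to $z_2$
with $B_\nu$ unitary. Then $U=\max_jv_j$. Together with $U(0)=0$ and
\eqref{eq:balance}, this gives $v_j(0)=0$. Apply Lemma~\ref{lem:affine} to a
narrow sector with vertex $w_1=0$ containing $w_2$. We get
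$v_j=\re(\eta_jw)$ on $[0,w_2]$ and near its midpoint. As in Step~4, $\eta$ is
a permutation of $\xi$. Thus $U(z)=\max_j\re(\xi_jz^\rho)$ at almost every
point, and by continuity everywhere in $D_R$.

The function $\max_j\re(\xi_je^{i\theta})$ has the periods $2\pi$ and
$2\pi\rho$, so $\M_tU=L(\xi)t^\rho$. Taking $t=1$ gives $L(\xi)=1$. This
proves (i); the convergence is locally uniform because the $T_\nu$ are
increasing.
\end{proof}

\section{Curves of order less than one}\label{sec:small}

Proposition~\ref{prop:limits} requires $\alpha>0$, so very slow growth must be
excluded in another way. We follow the plan of \cite[Section~6]{EZ26}, with
Corollary~\ref{cor:rows} as the new input.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\step{Step 1. The Cauchy kernel.}
Choose a reduced representation $\bm f$ whose first component is a power of $z$
times a canonical product of genus zero. This component and all quotients of
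components have order at most $\mu$, and hence so do all components. Fix
$\alpha\in(\mu,1)$ and a point $b$ with $W(\bm f)(b)\ne0$.

Let $W_N$ be the Wronskian of the Taylor polynomials of $\bm f$ of degree $N$.
Then $W_N\to W(\bm f)$, and Cauchy's inequalities give
$\log|W_N(z)|\le C(1+|z|)^\alpha$ uniformly in $N$. By Jensen's formula, for
large $N$ the sum of $|a|^{-1}$ over the zeros of $W_N$ outside $D_R$ is
$O(R^{\alpha-1})$, uniformly in $N$. Apply \eqref{eq:kernel} to the Taylor
polynomials and let first $N$ and then $R$ tend to infinity. By Hurwitz's
theorem, \eqref{eq:kernel} holds for the Cauchy kernel of $\bm f$.

The function $\partial_b^i\mathcal K(\cdot,b)$ vanishes at $b$ to order exactly
$n-i$, for $0\le i\le n$. So finitely many of the kernels
$\mathcal K(\cdot,b)$ span the components of $\bm f$. Let $a$ run over the
nonzero inflection points. Since $\sum_a|\log|1-b/a||<\infty$, we conclude that
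\begin{equation}\label{eq:pointwise}
 \log\|\bm f(z)\|\le\sum_a\log^+|1-z/a|+C\log(2+|z|).
\end{equation}

\step{Step 2. An integral inequality.}
Regard $X=|1-e^{i\theta}|^{-1}$ as a random variable, with $\theta$ uniformly
distributed. Then $\EE\log X=0$, and the beta integral gives
\[
 I(\alpha):=\EE X^\alpha=\frac{\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}\ge1.
\]
From $\log^+|x|=\EE\log|x-e^{i\theta}|$ and Jensen's formula,
$\M_r\log^+|1-z/a|=\EE\log^+(rX/|a|)$.

Suppose that $\kappa(f)I(\mu)<1$. Choose $c>\kappa(f)$ and $\alpha\in(\mu,1)$
with $cI(\alpha)<1$. Then $c<1$, and $\sum_a\log^+(t/|a|)\le cT(t)+C$ for all
$t>0$. Averaging \eqref{eq:pointwise} gives
\[
 T(r)\le c\,\EE\,T(rX)+C\log(2+r),\qquad r>0.
\]

\step{Step 3. Iteration.}
We have $T(t)\le C'(1+t^\alpha)$ for $t>0$. Iterating the last inequality $k$
times, with independent copies of $X$, we obtain
\[
 T(r)\le C'c^k\bigl(1+I(\alpha)^kr^\alpha\bigr)
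 +C\sum_{j<k}c^j\bigl(\log(2+r)+j\,\EE\log^+X\bigr).
\]
Letting $k\to\infty$ gives $T(r)=O(\log r)$, which contradicts transcendence.
\end{proof}

\section{The choice of the exponent}\label{sec:power}

We need power bounds for $T$ whose constants do not depend on the curve. They
come from a version of the P\'olya peak argument on intervals of bounded
logarithmic length.

\begin{lem}\label{lem:dichotomy}
Let $\mu>0$ and $\mu\notin\Rn$. There is $A=A(n,\mu)>1$ such that, for every
curve with $\kappa(f)\le1/A$, the function $\phi(r)=T(r)/r^\mu$ has one of the
following properties:
\begin{enumerate}
\item[(a)] $\phi(r)\to\infty$, and $\phi(r')\le A^\mu\phi(r)$ for all large
$r'\le r$;
\item[(b)] $\phi$ is bounded at infinity, and $\phi(r')\le A^\mu\phi(r)$ for
all large $r\le r'$.
\end{enumerate}
\end{lem}
\begin{proof}
There is $A$ such that, if $\kappa(f)\le1/A$, then for each $r\ge r_*(f)$ some
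$r''\in[r/A,Ar]$ satisfies $\phi(r'')>2\phi(r)$. Otherwise, letting
$A\to\infty$, we would obtain an admissible sequence with $C_0=2$ and
$\alpha=\beta=\mu$, contrary to Proposition~\ref{prop:limits}.

Starting from $r'\ge r_*$, repeat this step as long as the radius is at least
$r_*$. The resulting chain either ends in $[r_*/A,r_*)$ or tends to infinity.
If it passes from one side of $r$ to the other, it contains a point
$u\in[r/A,r]$. Then $\phi(r')\le\phi(u)\le A^\mu\phi(r)$, because $T$
increases.

If $\phi$ is bounded at infinity, all chains end, and (b) follows. Otherwise
there are points $r'\ge r_*$ with $\phi(r')>\max_{[r_*/A,r_*]}\phi$. A chain
from such a point tends to infinity, so $\phi(r')\le A^\mu\phi(r)$ for all
$r\ge r'$. Hence $\phi\to\infty$, all large $r'$ are such points, and (a)
holds.
\end{proof}

\begin{prop}\label{prop:power}
Given $\Lambda$, there are $\varepsilon_0>0$, $C_0\ge1$, and finitely many
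intervals $[\alpha,\beta]\subset(0,\infty)$, each containing exactly one point
of $\Rn$, with the following property. Every curve with
$\lambda(f)\le\Lambda$ and $\kappa(f)\le\varepsilon_0$ satisfies, for one of
these intervals,
\begin{equation}\label{eq:power}
 T(tr)\le C_0\max\{t^\alpha,t^\beta\}\,T(r),\qquad r,\,tr\ge r_*(f).
\end{equation}
\end{prop}
\begin{proof}
Choose $1/2=\mu_0<\mu_1<\cdots<\mu_K$ outside $\Rn$, with $K\ge1$,
$\mu_K>\Lambda$, and exactly one point of $\Rn$ between neighbors. Take
$\varepsilon_0$ so small that Lemma~\ref{lem:dichotomy} applies to every
$\mu_j$ and that Theorem~\ref{thm:small} excludes $\rho(f)\le1/2$. Then (a)
holds for $\mu_0$ and (b) holds for $\mu_K$. So for some $j$, (a) holds for
$\alpha=\mu_j$ and (b) holds for $\beta=\mu_{j+1}$.
\end{proof}

\section{The motion of the characteristic roots}\label{sec:motion}

Fix one of the intervals in Proposition~\ref{prop:power}. Let $\rho$ be its
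point of $\Rn$, let $q=q(\rho)$, and let $\mathcal F$ be the class of curves
satisfying \eqref{eq:power} for this interval. For $y\in\C^d$ put
\[
 E(y)=(e_1(y),\ldots,e_d(y)),\qquad
 \|y\|_*=\min_{x\in\C}\sum_j|y_j-x|.
\]
This seminorm is a norm on the hyperplane $\sum y_j=0$.

\subsection{The roots at a given scale}

Let $f\in\mathcal F$, and let $a$ run over its nonzero inflection points. Put
\[
 S(r,R)=\sum_{r<|a|\le R}\frac1{T(|a|)},\qquad S_i=S(e^{i-6},e^{i+6}).
\]
For each positive integer $i$ choose $t_i\in(e^i,e^{i+1})$ with
\begin{equation}\label{eq:good}
 \sum_{|\log|a|-i|\le4}\bigl|\log(t_i/|a|)\bigr|^{-1+1/d}
 \le2d\cdot\#\{a:|\log|a|-i|\le4\}.
\end{equation}
This is possible because the inequality holds on average over $\log t_i$.

Let $\widetilde Q_k$ be the canonical coefficients of $f$ in the coordinate
$w=z^\rho$. A change of branch multiplies $\widetilde Q_k$ by a power of
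$e^{2\pi ik\rho}$. So if $k\rho\in\Z$, it is a single-valued meromorphic
function of $z\ne0$. Define $\xi^i\in\C^d$, up to the order of its coordinates,
by
\[
 e_k(\xi^i)=\begin{cases}(-1)^k\M_{t_i}\widetilde Q_k,&k\rho\in\Z,\\
 0,&k\rho\notin\Z,\end{cases}
 \qquad\text{and put }L_i=L(\xi^i).
\]

\begin{prop}\label{prop:step}
For every $\gamma\in(0,1/2)$ there is $\varepsilon>0$ such that, if
$f\in\mathcal F$ and $\kappa(f)\le\varepsilon$, then for all large $i$ we have
$\xi^i\in X_\rho$ and:
\begin{enumerate}
\item[(i)] $|\log(\ell(r)/L_i)|\le\gamma$ whenever $|\log r-i|\le1/\gamma$;
\item[(ii)] there is $y\in\C^d$ with $\sum y_j=0$,
\[
 \|y\|_*\le\frac{e^\gamma}\rho S(t_i,t_{i+1}),\qquad
 \bigl\|E(\xi^{i+1}/L_i)-E(\xi^i/L_i+y)\bigr\|\le\gamma S_i .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Suppose not. Then there are $f_\nu\in\mathcal F$ with $\kappa(f_\nu)\to0$, each
having arbitrarily large indices for which the conclusion fails. Choose such
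indices $i=i_\nu$ so that the radii $r_\nu=t_i$ form an admissible sequence.
Apply Proposition~\ref{prop:limits} with $R=e^{3+1/\gamma}$. Let $m$ be the
number of inflection points of $f_\nu$ with $|\log|a|-i|\le5$. Then $m=o(s)$,
and $m/s\le CS_i$ by \eqref{eq:power}. Below, $o(m/s)$ denotes $m/s$ times a
null sequence.

We work with the rescaled curves $f_\nu(r_\nu z)$, and put
\[
 \eta=r_\nu^\rho\xi^i/s,\qquad\eta'=r_\nu^\rho\xi^{i+1}/s,\qquad
 t'=t_{i+1}/t_i\in(1,e^2).
\]
For $k\rho\in\Z$, the numbers $e_k(\eta)$ and $e_k(\eta')$ are the means of
$(-s)^{-k}\widetilde Q_k$ over $|z|=1$ and $|z|=t'$.

\step{Step 1. Charts and contours.}
Cover $\{1\le|z|\le e^2\}$ by finitely many charts $|w-w_0|<\vartheta$ from
Proposition~\ref{prop:limits}(ii), so small that the charts
$|w-w_0|<5\vartheta$ lie in $\{e^{-1}<|z|<e^3\}$. Pass to a subsequence on
which the normal form holds in all of them. Let $\Sigma(z)$ be the sum of
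$|z-a|^{-1}$ over the inflection points with $e^{-1}<|a|<e^3$. By
\eqref{eq:local-Q} with $\sigma=o(s)$, in each chart
\begin{equation}\label{eq:chart}
 \frac{\widetilde Q_k}{(-s)^k}=H_k
 +\frac1s\sum_{a,j}\frac{(\omega_{aj}-1/d)\,\partial_je_k(\xi)}{w-w(a)}
 +O\left(\frac\Sigma s\Bigl(o(1)+\frac\Sigma s\Bigr)
 \Bigl(1+\frac\Sigma s\Bigr)^{d-2}\right).
\end{equation}
Here $H_k$ is holomorphic and tends uniformly to $e_k(\xi)$, and $a$ runs over
the inflection points with $|w(a)-w_0|<2\vartheta$.

On a circle $|z|=t\in[1,e^2]$, the $L^d$ norm of $|z-a|^{-1}$ is at most
$C|\log(t/|a|)|^{-1+1/d}$. On a radial segment the same bound holds with the
angular distance from $a$ to the segment. By \eqref{eq:good} and Minkowski's
inequality,
\begin{equation}\label{eq:Ld}
 \|\Sigma\|_{L^d}\le Cm
\end{equation}
on $|z|=1$ and on $|z|=t'$. By averaging, any interval of radii or of arguments
of fixed length contains a circle or a radial segment with the same property.
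So we can cut the annulus $1\le|z|\le t'$ into a bounded number of closed
cells, each lying in one chart, with \eqref{eq:Ld} on all their boundaries. By
H\"older's inequality, the integral of the error in \eqref{eq:chart} over these
boundaries is $o(m/s)$.

\step{Step 2. The position of the roots.}
Integrating \eqref{eq:chart} over the arcs of $|z|=1$ gives
$E(\eta)\to E(\xi)$. After reordering, $\eta\to\xi$. Thus $\xi^i\in X_\rho$
for large $\nu$, and $L(\eta)=r_\nu^\rho L_i/s\to1$. Together with
Proposition~\ref{prop:limits}(i), this proves (i) for large $\nu$.

\step{Step 3. The displacement.}
Let $k\rho\in\Z$. Integrate \eqref{eq:chart} against
$\mathrm dz/z=\mathrm dw/(\rho w)$ over the boundary of each cell, and add.
Interior edges cancel on the left, and $H_k$ contributes nothing on the right.
The residue theorem gives
\begin{equation}\label{eq:residue}
 e_k(\eta')-e_k(\eta)=\sum_jx_j\,\partial_je_k(\xi)+o(m/s),\qquad
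 x_j=\frac1{\rho s}\sum_{1<|a|<t'}\frac{\omega_{aj}-1/d}{w(a)},
\end{equation}
where $w(a)$ and $\omega_{aj}$ come from the chart of the cell containing $a$.
The weights are nonnegative with sum one, so
\begin{equation}\label{eq:cost}
 \sum_jx_j=0,\qquad\|x\|_*\le\frac1{\rho s}\sum_{1<|a|<t'}|a|^{-\rho}.
\end{equation}

To include the remaining $k$, put $\zeta=e^{2\pi i\rho}$ and choose a
permutation $j\mapsto j'$ with $\xi_{j'}=\zeta\xi_j$. The linear map $\Theta$
defined by $(\Theta x)_{j'}=\zeta x_j$ preserves \eqref{eq:cost} and satisfies
$e_k(\xi+t\Theta x)=\zeta^ke_k(\xi+tx)$. Replace $x$ by the average of
$x,\Theta x,\ldots,\Theta^{q-1}x$. The sum $\sum_jx_j\partial_je_k(\xi)$ is
unchanged if $k\rho\in\Z$ and becomes zero otherwise. Now the first relation in
\eqref{eq:residue} holds for all $k$, and \eqref{eq:cost} still holds.

Since $\eta\to\xi$ and $x=O(m/s)$, it follows that
$E(\eta')=E(\eta+x)+o(m/s)$. Put $y=x/L(\eta)$. By homogeneity,
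$E(\xi^{i+1}/L_i)-E(\xi^i/L_i+y)=o(S_i)$. In the original variable,
\eqref{eq:cost} and (i) give
\[
 \|y\|_*\le\frac1\rho\sum_{t_i<|a|<t_{i+1}}\frac1{L_i|a|^\rho}
 \le\frac{e^\gamma}\rho S(t_i,t_{i+1}).
\]
So (ii) also holds for large $\nu$, a contradiction.
\end{proof}

\subsection{The variation of the perimeter}

Put $c=\pi^{-1}\sin(\pi/q)$, so that $\chi(\rho)=c\rho$.

\begin{lem}\label{lem:perimeter}
For $\xi,\xi'\in X_\rho$ we have $|L(\xi)-L(\xi')|\le c\|\xi-\xi'\|_*$.
\end{lem}
\begin{proof}
Choose one index $j$ for each vertex of the convex hull of the coordinates of
$\xi$. Let $I_j$ be the arc of those $\theta$ for which
$\re(\xi_je^{i\theta})$ is maximal. Then $|I_j|\le2\pi/q$. For $q=2$ this holds
because the hull is not a point. For $q>2$ the rotation $e^{2\pi i\rho}$ has
order $q$, so each arc is one of $q$ congruent non-overlapping arcs. For any
$x\in\C$, adding $x$ to all coordinates does not change $L(\xi')$. Therefore
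\[
 L(\xi)-L(\xi')\le\frac1{2\pi}\sum_j\int_{I_j}
 \re\bigl((\xi_j-\xi_j'-x)e^{i\theta}\bigr)\dd\theta
 \le\frac1\pi\sum_j|\xi_j-\xi_j'-x|\sin\frac{|I_j|}2.
\]
Minimize over $x$, and then exchange $\xi$ and $\xi'$.
\end{proof}

Proposition~\ref{prop:step}(ii) controls the symmetric functions of the roots,
and near a multiple root $L$ is not a Lipschitz function of these. So
Lemma~\ref{lem:perimeter} cannot be applied to each step separately. We apply
it to a continuous limit of many steps.

\begin{lem}\label{lem:chain}
For every $\delta>0$ there is $\gamma\in(0,1)$ with the following property. Let
$\xi^0,\ldots,\xi^K\in X_\rho$ and $L_i=L(\xi^i)$. Suppose that for each $i<K$
there are $\tau_i\in[0,\gamma]$ and $y\in\C^d$ with
\[
 \sum_jy_j=0,\qquad\|y\|_*\le\tau_i,\qquad
 \|E(\xi^{i+1}/L_i)-E(\xi^i/L_i+y)\|\le\gamma\tau_i.
\]
Then $|\log(L_K/L_0)|\le\delta+(c+\delta)\sum\tau_i$.
\end{lem}
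\begin{proof}
\step{Step 1. A limiting path.}
A chain can be cut into at most $1+\sum\tau_i$ blocks, in each of which the
$\tau_i$ have sum at most $2$. So it suffices to prove
$|\log(L_K/L_0)|\le\delta+c\sum\tau_i$ when $\sum\tau_i\le2$. Suppose that this
fails for a sequence of chains with $\gamma\to0$. We may assume that $L_0=1$
and omit the steps with $\tau_i=0$.

The function $F=\sum_k|e_k|^{2\,d!/k}$ is smooth as a function of $E$, and
homogeneous and positive on $X_\rho$. Hence
$|\log(F(\xi^{i+1})/F(\xi^i))|\le C\tau_i$, and all the chains stay in one
compact subset of $X_\rho$. Consider the piecewise linear path that passes
through $E(\xi^i)$ at time $\sum_{j<i}\tau_j$, extended as a constant up to
time $2$. Its velocity on the $i$th piece is within $O(\gamma)$ of the set
$\mathcal V(\xi^i)$, where
\[
 \mathcal V(\xi)=\Bigl\{\sum_jy_j\,\partial_jE(\xi):\
 \sum_jy_j=0,\ \|y\|_*\le L(\xi)\Bigr\}.
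\]
These sets are compact and convex, contain $0$, and depend continuously on the
unordered coordinates of $\xi$. A subsequence of the paths converges uniformly
to a Lipschitz path. Labeling the roots continuously, we write it as
$E(\xi(t))$ with $\xi(t)\in X_\rho$. By convexity, its difference quotients
over short intervals near $t$ are close to $\mathcal V(\xi(t))$, so its
derivative belongs to $\mathcal V(\xi(t))$ wherever it exists. We obtain a
contradiction by proving that $|\log L(\xi(t))|\le ct$.

\step{Step 2. The roots are Lipschitz.}
Put $P_t(x)=\prod_j(x-\xi_j(t))$. For almost every $t$,
\begin{equation}\label{eq:flow}
 -\frac{\partial_tP_t(x)}{P_t(x)}=\sum_j\frac{y_j}{x-\xi_j(t)},
\end{equation}
where $y$ depends on $t$, $\|y\|_*\le L(\xi(t))$, and $|y_j|\le C$. We claim
that continuous roots of any Lipschitz family of monic polynomials satisfying
\eqref{eq:flow} with $|y_j|\le C$ are $C$-Lipschitz.

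The mean of the roots is $C$-Lipschitz, as the coefficient of $1/x$ at infinity
shows. This settles degree one, and we use induction on the degree. Let $O$ be
the open set of times at which the roots are not all equal. Near a point of
$O$ the polynomial splits into two coprime monic factors. Their coefficients
are analytic functions of those of $P_t$, so they are Lipschitz. By uniqueness
of partial fractions, each factor satisfies an equation \eqref{eq:flow}. Hence
the roots are $C$-Lipschitz on the closure of each component of $O$. Outside
$O$ every root equals the mean. Splitting an interval $[t,t']$ at the first and
last points of $[t,t']\setminus O$ proves the claim.

\step{Step 3. Their velocity.}
For almost every $t$, all the $\xi_j$ are differentiable, and coincident roots
have equal derivatives. Comparing residues in \eqref{eq:flow}, we see that
$\dot\xi_j(t)$ is the average of the $y_k$ over those $k$ with
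$\xi_k(t)=\xi_j(t)$. Hence $\|\dot\xi\|_*\le\|y\|_*\le L(\xi)$. By
Lemma~\ref{lem:perimeter}, the derivative of the Lipschitz function
$\log L(\xi(t))$ has modulus at most $c$ almost everywhere.
\end{proof}

\subsection{Proof of the main inequality}

\begin{proof}[Proof of \eqref{eq:main}]
By Proposition~\ref{prop:power}, it suffices to treat one class $\mathcal F$.
Let $f\in\mathcal F$ and $\kappa(f)\le\varepsilon$. For each fixed $A>1$ and
all large $r$, \eqref{eq:power} gives
\begin{equation}\label{eq:ends}
 S(r/A,Ar)\le\frac{N_1(eAr)}{T(r/A)}\le C_A\varepsilon,
\end{equation}
with $C_A$ independent of $f$.

Let $\delta_1>0$, and let $\gamma_1$ correspond to $\delta_1$ in
Lemma~\ref{lem:chain}. Take $\gamma<\min\{\gamma_1^2,1/2\}$ and put
\[
 \tau_i=\frac{e^\gamma}\rho S(t_i,t_{i+1})+\sqrt\gamma\,S_i.
\]
If $\varepsilon$ is small, Proposition~\ref{prop:step} and \eqref{eq:ends} show
that the hypotheses of Lemma~\ref{lem:chain} hold, with $\gamma_1$, for all
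large $i$. Apply the lemma between the indices $\lfloor\log r\rfloor$ and
$\lfloor\log R\rfloor$. Each inflection point occurs in at most twelve of the
sums $S_i$. Using Proposition~\ref{prop:step}(i) and \eqref{eq:ends} at the two
ends, we obtain, for large $r\le R$,
\begin{equation}\label{eq:discrete}
 \left|\log\frac{\ell(R)}{\ell(r)}\right|\le2\gamma+\delta_1
 +(c+\delta_1)\Bigl(\frac{e^\gamma}\rho+12\sqrt\gamma\Bigr)
 \bigl(S(r,R)+C\varepsilon\bigr).
\end{equation}

It remains to replace $S$ by an integral. Put $A=e^{1/\gamma-1}$. By
Proposition~\ref{prop:step}(i), $T(t)\le e^{2\gamma}(t/|a|)^\rho T(|a|)$ for
large $|a|$ and $|a|\le t\le A|a|$. Therefore
\[
 \int_r^R\frac{N_1(t)}{T(t)}\frac{\dd t}t
 \ge\sum_{r<|a|\le R/A}\int_{|a|}^{A|a|}\frac{\log(t/|a|)}{T(t)}\frac{\dd t}t
 \ge e^{-2\gamma}\bigl(S(r,R)-C_A\varepsilon\bigr)
 \int_1^A\frac{\log u}{u^{\rho+1}}\dd u.
\]
The last integral tends to $\rho^{-2}$ as $\gamma\to0$. Substitute in
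\eqref{eq:discrete}, and choose first $\delta_1$, then $\gamma$, and then
$\varepsilon$ sufficiently small. Since $c\rho^{-1}\rho^2=\chi(\rho)$, this
gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Inequality \eqref{eq:main} applies with every $\delta$. Since $N_1=o(T)$, it
gives $\log\ell(R)=o(\log R)$. So $\rho=\lambda(f)=\rho(f)$, independently of
$\delta$. For $r\le R\le2r$ its right side is $\delta+o(1)$, so $\ell$ is
slowly varying. If the integral converges, $\log\ell$ satisfies Cauchy's
criterion at infinity.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The order $\rho=p/q$ is realized without inflection points by the equation
$y^{(q)}=z^{p-q}y$; see \cite[Proposition~8.2]{EZ26}. We change the order by
inserting one more gamma factor in the classical Mellin--Barnes integral for
its decaying solution. For $n=1$ the resulting functions play the role of the
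examples in \cite{DW75}.

\begin{prop}\label{prop:sharp}
Let $\rho\in\Rn$. For every $\mu\ne\rho$ sufficiently close to $\rho$ there is
a curve $f_\mu$ with $\lambda(f_\mu)=\rho(f_\mu)=\mu$, and
\[
 \kappa(f_\mu)\le(1+o(1))\frac{|\mu-\rho|}{\chi(\rho)},\qquad\mu\to\rho.
\]
\end{prop}
\begin{proof}
Put $q=q(\rho)\le d$, $p=q\rho\ge q$, $b=1/\mu-1/\rho$, and $b^+=\max\{b,0\}$.

\step{Step 1. An entire function.}
With a constant $B>0$ to be chosen, let
\[
 \Phi(u)=\frac{B^u}{\Gamma(1-bu)}\prod_{j=0}^{q-1}
 \Gamma\Bigl(\frac{u+j}p\Bigr),\qquad
 g(z)=\sum_{m\ge0}\Bigl(\operatorname*{Res}_{u=-m}\Phi\Bigr)z^m.
\]
Put $\psi(u)=\re(u\log u-u)$, with the principal logarithm. Then
$\psi(-u)=-\psi(u)-\pi|\im u|$, and $\psi(xu)=x\psi(u)+x\log x\re u$ for
$x>0$. By the formulas of Stirling and Euler, for fixed real $x$ we have
$\log|\Gamma(u+x)|=\psi(u)+O(\log(2+|u|))$ at a fixed distance from the poles,
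and the lower bound holds everywhere. We can therefore choose $B$ so that
\begin{equation}\label{eq:stirling}
 \log|\Phi(\mu u)|\le\psi(u)+\pi\mu b^+|\im u|+O(\log(2+|u|))
\end{equation}
whenever $\mu u$ is at distance at least $1/2$ from the nonpositive integers.

Integration over circles of radius $1/2$ bounds the $m$th coefficient of $g$ by
$(2+m)^C(e\mu/m)^{m/\mu}$. Thus $g$ is entire, and its indicator
$h(\theta)=\limsup r^{-\mu}\log|g(re^{i\theta})|$ is at most $1$. Also
$g=g_0+\cdots+g_{q-1}$, where $g_j$ contains the powers $z^m$ with
$m\equiv j\pmod p$. For small $b$, the coefficient of $z^j$ in $g_j$ is
nonzero.

\step{Step 2. Its indicator.}
Let $z=re^{i\theta}$ and $\varphi=\mu(|\theta|+\pi b^+)$. Suppose first that
$\varphi<\pi/2$. Then
\[
 g(z)=\frac\mu{2\pi i}\int_{\re u=x}\Phi(\mu u)z^{-\mu u}\dd u,\qquad x\ge1.
\]
Indeed, by \eqref{eq:stirling} the integrand is at most a power of $2+|u|$
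times the exponential of
\[
 \Psi(u)=\psi(u)-\mu\log r\,\re u+\varphi|\im u|.
\]
It decays exponentially in vertical strips. On the lines $\re u=-t$, with
$\mu t\in\frac12+\Z$ and $t\to\infty$, we have
$\psi(u)\le t-t\log t-\frac\pi2|\im u|$, so the integrals over these lines tend
to zero. The residue theorem gives the formula.

Take $x=r^\mu\cos\varphi$. On this line $\Psi$ is even in $\im u$, and for
$\im u>0$ its derivative in $\im u$ is $\varphi-\arg u$. So its maximum is
$\Psi(r^\mu e^{i\varphi})=-r^\mu\cos\varphi$, and it decreases at least
linearly for $|\im u|\ge Cr^\mu$. Hence $h(\theta)\le-\cos\varphi$ for
$\varphi<\pi/2$.

The indicator is continuous and $\mu$-trigonometrically convex
\cite[Chapter~I]{Lev64}, and $h\le1$. Comparing at $\varphi=\pi/2$ and
$\varphi=\pi$, we obtain
\[
 h(\theta)\le H(\theta):=-\cos\min\{\varphi,\pi\}.
\]
Consequently $\log|g^{(i)}(re^{i\theta})|\le(H(\theta)+o(1))r^\mu$ for each
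$i$, uniformly in $\theta$. The integral of $H$ over $[0,\pi/\rho]$ equals
$\mu^{-1}\sin(\pi\mu b)$ if $b>0$, and $\pi|b|$ if $b<0$. Thus
\begin{equation}\label{eq:integrals}
 \frac p\pi\int_0^{q\pi/p}H\dd\theta\le p|b|,\qquad
 \tau_\mu:=-\frac p\pi\int_0^{(q-1)\pi/p}H\dd\theta
 \longrightarrow\frac q\pi\sin\frac\pi q\quad(\mu\to\rho).
\end{equation}

\step{Step 3. The curve.}
Let $V_0$ be the span of $g_0,\ldots,g_{q-1}$. Let $\bm y$ be a basis of the
$d$-dimensional space $V=\{y:y^{(d-q)}\in V_0\}$. Its Wronskian $W$ is a
nonzero constant multiple of the Wronskian of $V_0$. By Vandermonde's
determinant, the functions $g(e^{2\pi il/p}z)$, for any $q$ consecutive
integers $l$, form a basis of $V_0$. There are finitely many such bases.

At $z=re^{i\theta}$, compute $W$ from the $q$ integers $l$ with
$\theta+2\pi l/p\in(-q\pi/p,q\pi/p]$. Step~2 and \eqref{eq:integrals} give
\begin{equation}\label{eq:W-upper}
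 \M_r\log|W|\le(p|b|+o(1))r^\mu.
\end{equation}
Next use the $q-1$ integers with
$\theta+2\pi l/p\in(-(q-1)\pi/p,(q-1)\pi/p]$ and the integer following them.
Estimate the first $q-1$ columns as before. The last column consists of
derivatives of one of finitely many nonzero functions $y\in V$, so its entries
are at most $C\|\bm y\|\max_{i\le n}|y^{(i)}/y|$. By the lemma on the
logarithmic derivative,
\[
 -O(1)\le\M_r\log|W|\le\M_r\log\|\bm y\|-(\tau_\mu-o(1))r^\mu.
\]

Write $\bm y=G\bm f$, with $G$ entire and $\bm f$ reduced, and let $f_\mu$ be
the map represented by $\bm f$. Since $W=G^dW(\bm f)$, \eqref{eq:W-upper}
bounds both $N_1(r,f_\mu)$ and the counting function of the zeros of $G$ by
$(p|b|+o(1))r^\mu$. Hence
\[
 (\tau_\mu-p|b|-o(1))r^\mu\le T(r,f_\mu)\le(1+o(1))r^\mu.
\]
For $\mu$ near $\rho$, it follows that $f_\mu$ is a curve of order and lower
order $\mu$, and that $\kappa(f_\mu)\le p|b|/(\tau_\mu-p|b|)$. Since
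$p=q\rho$ and $|b|\sim|\mu-\rho|/\rho^2$, \eqref{eq:integrals} completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope} and of the last assertion of
Theorem~\ref{thm:main}]
Let $\lambda(f)\le\mu\le\rho(f)$, $\mu\le\Lambda$, $\delta\le1$, and
$\kappa(f)\le\min\{\varepsilon(n,\Lambda,\delta),1/2\}$. Divide
\eqref{eq:main} by $\log R$ and let $R\to\infty$. For some $\rho'\in\Rn$,
\begin{equation}\label{eq:orders}
 |\mu-\rho'|\le(1+\delta)\chi(\rho')\kappa(f)\le\rho'\kappa(f).
\end{equation}
Thus $\rho'\le2\Lambda$ and $|\mu-\rho'|\le2\Lambda\kappa(f)$. Since
$\dist(\mu,\Rn)\le1$ always, this proves the first assertion of the corollary.

If $\mu$ is close to $\rho\in\Rn$ and $\kappa(f)$ is small, then $\rho'=\rho$,
because $\Rn$ is discrete. As $\delta$ is arbitrary, \eqref{eq:orders} gives
$\liminf_{\mu\to\rho}K_n(\mu)/|\mu-\rho|\ge1/\chi(\rho)$.
Proposition~\ref{prop:sharp} gives the opposite bound for the upper limit, and
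\eqref{eq:slope} follows. A smaller constant in place of $\chi(\rho)$ in
\eqref{eq:main} would give a larger lower limit, contrary to
Proposition~\ref{prop:sharp}.
\end{proof}

\begin{thebibliography}{ALTZ14}

\bibitem[ALTZ14]{ALTZ14}
A.~Alexandrov, S.~Leurent, Z.~Tsuboi, and A.~Zabrodin,
\emph{The master $T$-operator for the Gaudin model and the KP hierarchy},
Nuclear Phys. B \textbf{883} (2014), 173--223.

\bibitem[BR02]{BR02}
T.~Bergkvist and H.~Rullg{\aa}rd,
\emph{On polynomial eigenfunctions for a class of differential operators},
Math. Res. Lett. \textbf{9} (2002), 153--171.

\bibitem[Dra87]{Dra87}
D.~Drasin,
\emph{Proof of a conjecture of F.~Nevanlinna concerning functions which have
deficiency sum two}, Acta Math. \textbf{158} (1987), 1--94.

\bibitem[DW75]{DW75}
D.~Drasin and A.~Weitsman,
\emph{Meromorphic functions with large sums of deficiencies},
Advances in Math. \textbf{15} (1975), 93--126.

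\bibitem[EF59]{EF59}
A.~Edrei and W.~H.~J.~Fuchs,
\emph{On the growth of meromorphic functions with several deficient values},
Trans. Amer. Math. Soc. \textbf{93} (1959), 292--328.

\bibitem[Ere93]{Ere93}
A.~Eremenko, \emph{Meromorphic functions with small ramification},
Indiana Univ. Math. J. \textbf{42} (1993), 1193--1218.

\bibitem[Ere98]{Ere98}
A.~Eremenko, \emph{Extremal holomorphic curves for defect relations},
J. Anal. Math. \textbf{74} (1998), 307--323.

\bibitem[EL08]{EL08}
A.~Eremenko and J.~K.~Langley,
\emph{Meromorphic functions of one complex variable. A survey},
arXiv:0801.0692.

\bibitem[EZ26]{EZ26}
A.~Eremenko and T.~Zhang,
\emph{Holomorphic curves of finite lower order with few inflection points},
arXiv:2609.38032.

\bibitem[Hay64]{Hay64}
W.~K.~Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem[Hor94]{Hor94}
L.~H\"ormander, \emph{Notions of convexity}, Birkh\"auser, Boston, 1994.

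\bibitem[KMT24]{KMT24}
S.~N.~Karp, E.~Mukhin, and V.~Tarasov,
\emph{Positivity and universal Pl\"ucker coordinates for spaces of
quasi-exponentials}, arXiv:2405.20229.

\bibitem[KP26]{KP26}
S.~N.~Karp and K.~Purbhoo,
\emph{Universal Pl\"ucker coordinates for the Wronski map and positivity in
real Schubert calculus}, J. Amer. Math. Soc., to appear.

\bibitem[Lev64]{Lev64}
B.~Ya.~Levin, \emph{Distribution of zeros of entire functions},
Amer. Math. Soc., Providence, RI, 1964.

\bibitem[MS73]{MS73}
J.~Miles and D.~F.~Shea,
\emph{An extremal problem in value-distribution theory},
Quart. J. Math. Oxford (2) \textbf{24} (1973), 377--383.

\bibitem[MTV08]{MTV08}
E.~Mukhin, V.~Tarasov, and A.~Varchenko,
\emph{Spaces of quasi-exponentials and representations of $\mathfrak{gl}_N$},
J. Phys. A \textbf{41} (2008), 194017.

\bibitem[Nev30]{Nev30}
F.~Nevanlinna, \emph{\"Uber eine Klasse meromorpher Funktionen},
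Septi\`eme Congr\`es des Math\'ematiciens Scandinaves, Oslo, 1930, 81--83.

\bibitem[She85]{She85}
D.~F.~Shea,
\emph{On the frequency of multiple values of a meromorphic function of small
order}, Michigan Math. J. \textbf{32} (1985), 109--116.

\end{thebibliography}
\end{document}
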